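\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ff}{\varphi}
\newcommand{\kk}{\kappa}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
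\newcommand{\wg}{\operatorname{wg}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Higher order freeness in several variables]{Higher Order Freeness in Several Variables:\\ $R$-transform and Subordination Formulas for All Orders and Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $R$-transform formulas of higher order free probability from one variable to arbitrary tuples of non-commuting variables. In every order and genus, the moment series with matrix coefficients is given by a finite sum over stable ribbon graphs in the cumulant series, and conversely. We deduce subordination formulas of all orders for sums of free variables, and hence for polynomials in them. For a self-adjoint polynomial in independently rotated deterministic matrices, these formulas give every term in the $1/N$ expansion of every cumulant of traces of resolvents, at all non-real spectral parameters.
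\end{abstract}

\maketitle

\section{Introduction}

Free probability describes the limiting means of traces of polynomials in large unitarily invariant random matrices. The fluctuations around these means are measured by classical cumulants of several traces. For those quantities Collins, Mingo, \'Sniady and Speicher \cite{CMSS} introduced free cumulants of higher order, which are additive for independent ensembles. To compute with them one needs a relation between their generating series and that of the moments. Such an $R$-transform formula was proved in \cite[Theorem 6.3]{CMSS} for one variable and second order.

For one variable the problem has since been settled. Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS} found the formulas for all orders, and also for all genera, that is, for all terms of the $1/N$ expansion. Their result was simplified in \cite{Hock,ABDKS1} and studied combinatorially in \cite{Lionni}. Recently Arizmendi, Lionni and Sigarreta \cite{ALS} obtained the second order $R$-transform of a product of two free variables.

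A general polynomial in free variables is out of reach of one-variable formulas. In first order this difficulty is overcome by linearizing the polynomial and using the matrix-valued $R$-transform \cite{Voi} or matrix-valued subordination \cite{BMS}. Diaz, Mingo and Belinschi \cite{DMB} carried this out in second order for Gaussian matrices. To our knowledge, no functional relation beyond first order was available for a general tuple.

We prove such relations here for all orders and genera, with no hypothesis on the joint distribution (Theorem \ref{thm:R}). They lead to subordination formulas, which express the fluctuations of any polynomial in free variables through the moments of the individual variables (Theorem \ref{thm:sub}). For randomly rotated deterministic matrices we show that the formulas hold analytically at all non-real spectral parameters (Theorem \ref{thm:RMT}). The existence of $1/N$ expansions for smooth statistics is known from work of Parraud \cite{Par} for one trace, and of Collins and Nagatsu \cite{CN} for several traces of polynomials in Gaussian or Haar matrices. The main point of Theorem \ref{thm:RMT} is that it identifies the coefficients.

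Our proof reads the moment--cumulant relation as a Laplace transform over matrices of a fixed size. Several of its ingredients have earlier sources. Integrals over positive matrices of this kind occur in the study of inverse characteristic polynomials \cite{Fyo}. Stable ribbon graphs come from Kontsevich's work \cite{Kon}, and their use in non-commutative Feynman expansions from Barannikov's \cite{Bar}. In one variable, the exchange of moments and cumulants was related to generalized Kontsevich graphs in \cite{BCG} and to a formal Gaussian integral transform in \cite{ABDKS2}.

As in \cite{CMSS}, we treat unitary symmetry only. For one variable and genus zero our sums have more terms than the sums over trees in \cite{BCGLS}, and we do not claim a reduction to trees for several variables.

\subsection*{Overview of the article}
Section \ref{sec:results} contains the definitions and the three theorems. Section \ref{sec:prelim} collects facts on trace functions, formal Laplace integrals and Wishart matrices. We prove the $R$-transform formulas in Section \ref{sec:R} and the subordination formulas in Section \ref{sec:sub}. In Section \ref{sec:RMT} we pass from formal series to random matrices.

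\section{Motivation and Statement of the Main Results}\label{sec:results}

\subsection{Moments and free cumulants}
Let $a_1,\dots,a_s$ be non-commuting letters. A \emph{word} is a sequence $u=(i_1,\dots,i_k)$ in $\{1,\dots,s\}$ with $k\ge1$, and $a_u=a_{i_1}\cdots a_{i_k}$. A \emph{system} $f$ is a collection of complex numbers $f_g(u_1;\dots;u_n)$, for $g\ge0$ and $n\ge1$, which is symmetric in the $n$ words and invariant under cyclic rotation of each word. We call $n$ the order and $g$ the genus.

The example to keep in mind is the system of moments $\ff$ of $N\times N$ random matrices $A_i$ whose classical cumulants $k_n$ satisfy
$$k_n(\Tr A_{u_1},\dots,\Tr A_{u_n})\sim\sum_{g\ge0}N^{2-2g-n}\ff_g(u_1;\dots;u_n).$$
We extend $\ff$ multilinearly to polynomials in the letters. Here $\ff_0(1)=1$, and every other value with an argument $1$ is zero.

For $\pi\in S_m$ let $\#\pi$ be the number of cycles and $|\pi|=m-\#\pi$. Fix letters $i(1),\dots,i(m)$. If $V$ is a union of cycles of $\pi$, then $f_g(\pi|_V)$ denotes the value of $f_g$ on the words read along these cycles. With a formal variable $\hbar$, which stands for $1/N$, put
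$$\hat f(\pi)=\sum_{\cV\ge\pi}\ \prod_{V\in\cV}\ \sum_{g\ge0}\hbar^{2g-2+\#(\pi|_V)}f_g(\pi|_V).$$
The first sum runs over partitions whose blocks are unions of cycles of $\pi$.

\begin{definition}[\cite{CMSS,BCGLS}]
A system $\kk$ is the system of \emph{free cumulants} of $\ff$ if, for all $m$, all choices of letters and all $\gamma\in S_m$,
\begin{equation}\label{eq:mc}
\hat\ff(\gamma)=\sum_{\pi\in S_m}\hbar^{|\pi^{-1}\gamma|}\,\hat\kk(\pi).
\end{equation}
Classes $I_1,\dots,I_p$ which partition the letters are \emph{free of all orders and genera} if $\kk_g(u_1;\dots;u_n)=0$ whenever letters from two different classes occur among the arguments.
\end{definition}

Either of the two systems may be prescribed arbitrarily, and it determines the other \cite{BCGLS}. The relations for $\ff_0$ involve only $\kk_0$. They are the relations $\ff=\kk*\zeta$ on partitioned permutations from \cite[Definition 7.4]{CMSS}. Thus the genus zero part of our formulas applies to any tuple in any higher order probability space.

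\subsection{Matrix-valued transforms}
Fix $b_1,\dots,b_s\in M_d=M_d(\CC)$ and put $X=\sum_i b_i\otimes a_i$. For $u=(i_1,\dots,i_k)$ let $\tau_u(y)=\frac1k\Tr(b_{i_1}y\cdots b_{i_k}y)$.

\begin{notation}
For invertible $z_j,y_j\in M_d$ we put
\begin{align*}
\cL_{g,n}(z_1,\dots,z_n)&=-\delta\log\det z_1+\sum_{u_1,\dots,u_n}\ff_g(u_1;\dots;u_n)\prod_j\tau_{u_j}(z_j^{-1}),\\
\cC_{g,n}(y_1,\dots,y_n)&=\delta\log\det y_1+\sum_{u_1,\dots,u_n}\kk_g(u_1;\dots;u_n)\prod_j\tau_{u_j}(y_j),
\end{align*}
where $\delta=1$ for $(g,n)=(0,1)$ and $\delta=0$ otherwise.
\end{notation}

These are formal series graded by the number of letters. Equivalently, we replace $X$ by $tX$ and expand in $t$, which we suppress from the notation. As $d$ and the $b_i$ vary, the series determine $\ff$ and $\kk$.

Let $E=\mathrm{id}\otimes\ff_0$, and take gradients with respect to the pairing $\Tr(xx')$. Then
$$G(z):=-\nabla\cL_{0,1}(z)=E[(z-X)^{-1}],\qquad K(y):=\nabla\cC_{0,1}(y)=y^{-1}+\cR(y),$$
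where $G$ and $\cR$ are the $M_d$-valued Cauchy transform and $R$-transform. The higher Cauchy transforms are
\begin{multline*}
G_{g,n}(z_1,\dots,z_n)[c_1,\dots,c_n]:=(-1)^nD_{z_1}[c_1]\cdots D_{z_n}[c_n]\,\cL_{g,n}\\
=\ff_g\bigl(\Tr c_1(z_1-X)^{-1};\dots;\Tr c_n(z_n-X)^{-1}\bigr),
\end{multline*}
where $D_z[c]$ is the derivative in the direction $c$.

We write $\equiv$ between functions of $z_1,\dots,z_n$ whose mixed derivatives $D_{z_1}\cdots D_{z_n}$ agree. A formula for $\cL_{g,n}$ up to $\equiv$ is therefore an exact formula for $G_{g,n}$. No information is lost, since taking $c_j=z_j$ multiplies each term of the sum by the product of the lengths of its words.

\subsection{Stable ribbon graphs}
Let $\cE=M_d^{\,q}$. A \emph{trace function} of $w\in\cE$ is a linear combination of two kinds of terms: $\log\det$ of a component of $w$, and the trace of a product of components, their inverses and constant matrices. We allow infinite sums with finitely many terms in each degree. We treat a trace function as a formal expression, so that it can be evaluated on $M_k\otimes\cE$ for every $k$.

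A \emph{family} $F$ on $\cE$ consists of symmetric functions $F_{g,n}$, each a linear combination of products $f_1(w_1)\cdots f_n(w_n)$ of trace functions. Both $\cL$ and $\cC$ are families on $M_d$.

Let $E_{ij}$ be the matrix units. For a trace function $f$ and $k\ge1$, define $\partial^kf(w_1,\dots,w_k)[x_1,\dots,x_k]$ to be the coefficient of $\epsilon_1\cdots\epsilon_k$ in
$$f\Bigl(\sum_jE_{jj}\otimes w_j+\sum_j\epsilon_jE_{j,j+1}\otimes x_j\Bigr)\qquad(\text{indices modulo }k).$$
It is invariant under cyclic rotation of the pairs $(w_j,x_j)$. For $d=q=1$ it is given by the divided difference of $f'$ at $w_1,\dots,w_k$. For instance,
\begin{equation}\label{eq:vertices}
\begin{aligned}
\partial^k\log\det(y_1,\dots,y_k)[x]&=(-1)^{k-1}\Tr(y_1^{-1}x_1\cdots y_k^{-1}x_k),\\
\partial^k\cL_{0,1}(z_1,\dots,z_k)[x]&=(-1)^k\Tr E\bigl[(z_1-X)^{-1}x_1\cdots(z_k-X)^{-1}x_k\bigr].
\end{aligned}
\end{equation}

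\begin{definition}
A \emph{stable ribbon graph} is a finite connected graph with the following data. At each vertex $v$ there is a genus $g_v\ge0$, and the $k_v$ half-edges at $v$ are arranged in $n_v\ge1$ cycles, some of which may be empty. If $(g_v,n_v)=(0,1)$ we require $k_v\ge3$.

Let $\sigma$ be the permutation of the half-edges formed by these cycles, and let $\iota$ exchange the two halves of each edge. The \emph{faces} are the cycles of $\sigma\iota$ and the empty cycles. They are labelled $1,\dots,n$, and automorphisms must preserve the labels. The \emph{type} $(g,n)$ is defined by
\begin{equation}\label{eq:euler}
2g-2+n=\sum_v\bigl(2g_v-2+n_v+\tfrac12k_v\bigr).
\end{equation}
\end{definition}

Replace each vertex by a surface of genus $g_v$ with $n_v$ boundary circles, and each edge by a band. The result is a surface of genus $g$ with $n$ boundary circles. If $2g-2+n>0$, then every summand in \eqref{eq:euler} is at least $\frac12$, so there are only finitely many graphs of type $(g,n)$.

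\begin{definition}
Let $F$ be a family and $w_1,\dots,w_n\in\cE$. Assume that the bilinear forms $-\partial^2F_{0,1}(w_i,w_j)$ are non-degenerate. The \emph{propagator} is $\Pi(w_i,w_j)=\sum_\mu e_\mu\otimes e_\mu'$, where $(e_\mu)$ and $(e'_\mu)$ are bases of $\cE$ with $-\partial^2F_{0,1}(w_i,w_j)[e_\mu,e'_\nu]=\delta_{\mu\nu}$.

The \emph{amplitude} $\mathrm{Am}(\Gamma)$ of a stable ribbon graph $\Gamma$ with $n$ faces is formed as follows. Give each half-edge $h$ a vector $x_h\in\cE$, and put $w_h=w_j$ if $h$ belongs to face $j$.
\begin{enumerate}
\item At a vertex $v$ take $F_{g_v,n_v}$, with one argument for each cycle. In the argument of a cycle $(h_1,\dots,h_k)$ apply $\partial^k$ at $(w_{h_1},\dots,w_{h_k})$ in the directions $x_{h_1},\dots,x_{h_k}$. In the argument of an empty cycle with label $j$ insert $w_j$.
\item Multiply over the vertices. For every edge, substitute $\Pi(w_h,w_{\iota h})$ for $x_h\otimes x_{\iota h}$.
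\end{enumerate}
For $2g-2+n>0$ we put
$$\cT_{g,n}(F;w_1,\dots,w_n)=\sum_{\Gamma\text{ of type }(g,n)}\frac{\mathrm{Am}(\Gamma)}{|\Aut\Gamma|}.$$
\end{definition}

\subsection{The $R$-transform formulas}
Define a linear map on $M_d$ by
$$\Delta(z,z')[x]=E\bigl[(z-X)^{-1}x\,(z'-X)^{-1}\bigr].$$

\begin{theorem}\label{thm:R}
Let $\ff$ be any system, let $\kk$ be its free cumulants, and put $y_j=G(z_j)$. Then $K(y_j)=z_j$ and
\begin{equation}\label{eq:R2}
\cL_{0,2}(z_1,z_2)\equiv\cC_{0,2}(y_1,y_2)+\log\det\Delta(z_1,z_2).
\end{equation}
For all $(g,n)$ with $2g-2+n>0$,
\begin{align}
\cL_{g,n}(z_1,\dots,z_n)&\equiv\cT_{g,n}(\cC;y_1,\dots,y_n),\label{eq:R}\\
\cC_{g,n}(y_1,\dots,y_n)&\equiv\cT_{g,n}(\cL;z_1,\dots,z_n).\label{eq:Rinv}
\end{align}
The propagator in \eqref{eq:R} is $\sum_{k,l}\Delta(z_i,z_j)[E_{kl}]\otimes E_{lk}$. The one in \eqref{eq:Rinv} is obtained by replacing $\Delta$ with $-\Delta^{-1}$.
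\end{theorem}

\begin{example}
1) For $d=1$ we have $\Delta(z_1,z_2)=-\frac{G(z_1)-G(z_2)}{z_1-z_2}$. Differentiating \eqref{eq:R2} in $z_1$ and $z_2$ gives the second order formula of \cite{CMSS}.

2) There are twenty graphs of type $(0,3)$. Write $\cC=\cC_{0,1}$, and let $\Lambda(y_1,y_2)$ be the right side of \eqref{eq:R2}. Write $\Pi(y_i,y_j)=e_{ij}\otimes e'_{ij}$, with summation understood. Then
\begin{align*}
\cL_{0,3}\equiv{}&\cC_{0,3}(y_1,y_2,y_3)\\
&+\partial^3\cC(y_1,y_2,y_3)[e_{12},e_{23},e_{31}]\ \partial^3\cC(y_1,y_3,y_2)[e'_{31},e'_{23},e'_{12}]\\
&+\sum_{\text{cyclic}}\Bigl\{\partial^4\cC(y_1,y_2,y_1,y_3)[e_{12},e'_{12},e_{13},e'_{13}]\\
&\qquad\qquad+D_{y_1}[e_{11}]\Lambda(y_1,y_2)\ D_{y_1}[e'_{11}]\Lambda(y_1,y_3)\\
&\qquad\qquad+\partial^2\bigl(\cC_{0,2}(y_1,\,\cdot\,)\bigr)(y_2,y_3)[e_{23},e'_{23}]\Bigr\}.
\end{align*}

3) There are four graphs of type $(1,1)$. For $d=1$ they give
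$$\cL_{1,1}\equiv\cC_{1,1}(y)-\frac{(D_{y_1}D_{y_2}\cC_{0,2})(y,y)}{2K'(y)}+\frac{K'''(y)}{24K'(y)^2}-\frac{K''(y)^2}{24K'(y)^3}.$$
For the GUE, $K(y)=y^{-1}+y$ and the first two terms vanish. The right side is $-\frac1{12}+\frac14z^{-4}+\frac{10}6z^{-6}+\cdots$, which reproduces the numbers $1$ and $10$ of genus one pairings of four and six points.
\end{example}

\subsection{Sums and polynomials of free variables}
Let the classes $I_1,\dots,I_p$, with $p\ge2$, be free of all orders and genera. Put $X_r=\sum_{i\in I_r}b_i\otimes a_i$, and mark the transforms of $X_r$ by a superscript $r$. The series $y=G(z)$ and $\omega_r=K^r(y)$ solve the first order subordination equations
\begin{equation}\label{eq:sub1}
G^r(\omega_r)=y\quad(1\le r\le p),\qquad \sum_r\omega_r=z+(p-1)y^{-1}.
\end{equation}
Put $w(z)=(y,\omega_1,\dots,\omega_p)$. On $\cE=M_d^{\,p+1}$ define a family $F$ by
\begin{align*}
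F_{0,1}(w)&=\sum_r\Tr(y\omega_r)-(p-1)\log\det y+\sum_r\cL^r_{0,1}(\omega_r),\\
F_{g,n}(w_1,\dots,w_n)&=\sum_r\cL^r_{g,n}(\omega_{r,1},\dots,\omega_{r,n})\qquad\text{for }(g,n)\ne(0,1).
\end{align*}
For two points $z,z'$ define linear maps $\eta_r$ on $M_d$ and $\cN$ on $M_d^{\,p}$ by
$$\eta_r[x]=y^{-1}\Delta^r(\omega_r,\omega_r')[x]\,y'^{-1}-x,\qquad(\cN x)_r=\sum_{q\ne r}\eta_q[x_q].$$

\begin{theorem}\label{thm:sub}
The transforms of $X=X_1+\dots+X_p$ satisfy
\begin{equation}\label{eq:sub2}
\cL_{0,2}(z,z')\equiv\sum_r\cL^r_{0,2}(\omega_r,\omega'_r)-\log\det(1-\cN)
\end{equation}
and, for $2g-2+n>0$,
\begin{equation}\label{eq:subgn}
\cL_{g,n}(z_1,\dots,z_n)\equiv\cT_{g,n}\bigl(F;w(z_1),\dots,w(z_n)\bigr).
\end{equation}
\end{theorem}

For $p=2$ the determinant in \eqref{eq:sub2} is $\det(1-\eta_1\eta_2)$. If also $d=1$, the formula corresponds to the covariance computed by Pastur and Vasilchuk \cite{PV}.

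Polynomials are reduced to sums by the usual linearization \cite{And,BMS}. Let $P$ be a polynomial without constant term. For every monomial $c\,a_{i_1}\cdots a_{i_k}$ of $P$, draw a closed path from the index $1$ through $k-1$ new indices, with entries $ca_{i_1},a_{i_2},\dots,a_{i_k}$. This gives a matrix of linear forms
\begin{equation}\label{eq:lin}
X=\begin{pmatrix}\ell&v\\ v'&Q\end{pmatrix}\qquad\text{with}\qquad P=\ell+v(1-Q)^{-1}v',
\end{equation}
where $Q$ is strictly upper triangular. By the Schur complement formula, the $(1,1)$ entry of $(z-X)^{-1}$ at $z=\diag(\lambda,1,\dots,1)$ is $(\lambda-P)^{-1}$. Hence Theorem \ref{thm:sub}, differentiated in the directions $E_{11}$, gives the moments of $P$ of all orders and genera. This includes $P=a_1a_2$.

If the letters and $P$ are self-adjoint, we apply \eqref{eq:lin} to $P/2$ and use instead
\begin{equation}\label{eq:linsa}
X=\begin{pmatrix}\ell+\ell^*&v&v'^*\\ v^*&0&Q^*\\ v'&Q&0\end{pmatrix},\qquad
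\beta=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\end{equation}
Then the $b_i$ are self-adjoint, and the $(1,1)$ entry of $(\lambda E_{11}+\beta-X)^{-1}$ is again $(\lambda-P)^{-1}$.

\subsection{Random matrices}
Let $A=(A_1,\dots,A_s)$ be deterministic self-adjoint $N\times N$ matrices of norm at most $1$. Let $U_1,\dots,U_p$ be independent Haar unitary matrices, and put $\tilde A_i=U_rA_iU_r^*$ for $i\in I_r$.

Define a system $\ff^A$ as follows. Within each class, $\ff_0^A(u)$ is the normalized trace $\tr A_u$, and all values with $(g,n)\ne(0,1)$ are zero. Different classes are free of all orders and genera. For this system only $F_{0,1}$ is non-zero, so only ordinary ribbon graphs contribute to \eqref{eq:subgn}.

Assume that the $b_i$ are self-adjoint. Let $\HH$ be the set of $z\in M_d$ for which $\Im z$ is positive or negative definite. The functions $y$ and $\omega_r$ are holomorphic on $\HH$ and can be computed by fixed point iteration \cite{BMS}. We insert them into the right sides of \eqref{eq:sub2} and \eqref{eq:subgn}, and call the mixed derivatives, multiplied by $(-1)^n$, $G^A_{g,n}$. We also put $G^A_{0,1}(z)[c]=\Tr(cG(z))$.

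\begin{theorem}\label{thm:RMT}
Let $n,h\ge1$. All bounds below are uniform in $N$ and $A$.

1) The functions $G^A_{g,n}$ are holomorphic and locally bounded on $\HH^n$. Let $X_N=\sum_ib_i\otimes\tilde A_i$ and $c_1,\dots,c_n\in M_d$. Then, locally uniformly on $\HH^n$,
\begin{multline}\label{eq:expansion}
k_n\bigl(\Tr c_1(z_1-X_N)^{-1},\dots,\Tr c_n(z_n-X_N)^{-1}\bigr)\\
=\sum_{g<h}N^{2-2g-n}G^A_{g,n}(z_1,\dots,z_n)[c_1,\dots,c_n]+O(N^{2-2h-n}).
\end{multline}

2) Let $P$ be a self-adjoint polynomial without constant term, and let $X$ and $\beta$ be as in \eqref{eq:linsa}. Put
$$z(\lambda,\epsilon)=\lambda E_{11}+\beta+i\epsilon\operatorname{sgn}(\Im\lambda)(1-E_{11}).$$
Then the limits
$$G^{A,P}_{g,n}(\lambda_1,\dots,\lambda_n)=\lim_{\epsilon\downarrow0}G^A_{g,n}\bigl(z(\lambda_1,\epsilon),\dots,z(\lambda_n,\epsilon)\bigr)[E_{11},\dots,E_{11}]$$
exist, and are holomorphic and locally bounded on $(\CC\setminus\mathbb R)^n$. Locally uniformly there,
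\begin{multline*}
k_n\bigl(\Tr(\lambda_1-P(\tilde A))^{-1},\dots,\Tr(\lambda_n-P(\tilde A))^{-1}\bigr)\\
=\sum_{g<h}N^{2-2g-n}G^{A,P}_{g,n}(\lambda_1,\dots,\lambda_n)+O(N^{2-2h-n}).
\end{multline*}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Taylor expansion of trace functions}
Let $w=\bigoplus_\alpha w_\alpha$ be block diagonal and let $x=(x_{\alpha\alpha'})$ be a block matrix. For every trace function $f$,
\begin{multline}\label{eq:taylor}
f(w+x)=\sum_\alpha f(w_\alpha)\\
+\sum_{k\ge1}\frac1k\sum_{\alpha_1,\dots,\alpha_k}\partial^kf(w_{\alpha_1},\dots,w_{\alpha_k})[x_{\alpha_1\alpha_2},\dots,x_{\alpha_k\alpha_1}].
\end{multline}
Indeed, the part of degree $k$ in $x$ is a sum of traces with $k$ factors $x$. Expanding such a trace in blocks gives a sum over closed paths of indices. The expression $\partial^kf$ counts each trace once for every choice of a first factor $x$, and $1/k$ compensates for this.

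\subsection{Formal Laplace integrals}
Let $x$ be finitely many integration variables and $\theta$ finitely many parameters. A \emph{phase} is a series
$$f=\hbar^{-1}f_0+f_1+\hbar f_2+\cdots,\qquad f_k\in\CC[[x,\theta]],$$
such that $x=0$ is a non-degenerate critical point of $f_0(x,0)$. Then $f_0$ has a unique critical point $x_c(\theta)$ with $x_c(0)=0$. Put $H=-D^2f_0(x_c)$, and define $V$ by
$$f(x_c+x)=\hbar^{-1}f_0(x_c)-\tfrac1{2\hbar}H(x,x)+V(x).$$
The formal version of $\log\int e^fdx$ is
\begin{equation}\label{eq:I}
I_x(f)=\hbar^{-1}f_0(x_c)-\tfrac12\log\det H+\log\langle e^V\rangle.
\end{equation}
Here $\langle\cdot\rangle$ is given by Wick's formula with covariance $\hbar H^{-1}$. The last term is the sum over connected Wick contractions, and is a power series in $\hbar$ and $\theta$. \emph{Identities involving $I$ are meant up to an additive term independent of $\theta$.}

The following rules are standard. We include a proof because our phases are formal and complex.

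\begin{lemma}\label{lem:rules}
1) Let $x=\psi(x',\theta)$ be a formal change of variables with $\psi(0,0)=0$. Then $I_x(f)=I_{x'}(f\circ\psi+\log\det D_{x'}\psi)$.

2) Suppose that $f$ is a phase in $x''$ with parameters $(x',\theta)$, and that $I_{x''}(f)$ is a phase in $x'$. Then $f$ is a phase in $(x',x'')$, and $I_{(x',x'')}(f)=I_{x'}(I_{x''}(f))$.

3) Let $f^0=\hbar^{-1}f_0+f_1$ be a real analytic phase, independent of $\theta$, with $D^2f_0(0)$ negative definite. Let $\EE_\hbar$ be the expectation for the density proportional to $e^{f^0}$ on a small ball around $0$. If $f'\in\hbar^{-1}\CC[x][[\theta,\hbar]]$ vanishes at $\theta=0$, then
$$I_x(f^0+f')=\log\EE_\hbar e^{f'}.$$
Here $e^{f'}$ is expanded in $\theta$ and $\hbar$, and the expectation of each coefficient is replaced by its asymptotic expansion as $\hbar\downarrow0$.

4) Let $y,z$ be matrix variables. If $f^\vee(z)=I_y(f(y)-\hbar^{-1}\Tr zy)$, then $f(y)=I_z(f^\vee(z)+\hbar^{-1}\Tr zy)$, provided that both arguments of $I$ are phases.
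\end{lemma}

\begin{proof}
For $\alpha\ne0$, the coefficient of $\theta^\alpha\hbar^k$ in \eqref{eq:I} is a rational function of finitely many Taylor coefficients of $f$. Its denominator is a power of $\det H|_{\theta=0}$. In 2), the Hessian has an invertible block with invertible Schur complement, so $f$ is a phase. Thus 1) and 2) are rational identities in finitely many Taylor coefficients of $f$ and $\psi$, and 3) is a polynomial identity in finitely many coefficients of $f'$.

It suffices to check them on a Zariski dense set. We take real polynomial $f$, $\psi$ and $f'$, with $D^2f_0$ negative definite at the origin. Laplace's method then says that \eqref{eq:I} is, up to a term independent of $\theta$, the asymptotic expansion of the logarithm of the integral over a small ball. This expansion may be differentiated in the parameters. Now 1), 2) and 3) follow from the change of variables formula, Fubini's theorem and differentiation under the integral sign.

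For 4), use 2) to write the right side as $I_{(y',z)}\bigl(f(y')+\hbar^{-1}\Tr z(y-y')\bigr)$. The critical point has $y'=y$. The Hessian has a zero $zz$ block and constant off-diagonal blocks. Its determinant is therefore constant, and its inverse has a zero $y'y'$ block. Since $V$ depends only on the $y'$ coordinates, all contractions vanish. What remains is $f(y)$.
\end{proof}

\subsection{Wishart matrices}
Let $\xi$ be an $N\times d$ matrix of independent standard complex Gaussians, with $N\ge d$. The matrix $W=\xi^*\xi/N$ has density proportional to $(\det W)^{N-d}e^{-N\Tr W}$ on the positive matrices. With $\hbar=1/N$, Wick's formula gives
$$\EE\prod_{k=1}^mW_{p_kq_k}=\sum_{\rho\in S_m}\hbar^{|\rho|}\prod_k\delta_{p_k,q_{\rho(k)}}.$$
Let $\Tr_\pi$ denote the product of traces along the cycles of $\pi$. Contracting indices and putting $\gamma=\pi\rho$, we obtain for $B_1,\dots,B_m\in M_d$
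\begin{equation}\label{eq:wishart}
\EE\Tr_\pi(B_1W,\dots,B_mW)=\sum_{\gamma\in S_m}\hbar^{|\pi^{-1}\gamma|}\Tr_\gamma(B_1,\dots,B_m).
\end{equation}

\section{$R$-transform formulas}\label{sec:R}

For a family $F$ we put
$$[F](w)=\sum_{g\ge0,\ n\ge1}\frac{\hbar^{2g-2+n}}{n!}F_{g,n}(w,\dots,w).$$
From now on, the parameters are $t$ and the entries of the external matrix, and all matrices are expanded around the identity. Let $\one$ be the trace function $w\mapsto\Tr1$, which returns the size of its argument. A \emph{trivial modification} of $F$ adds $\one(w_1)f(w_2)+f(w_1)\one(w_2)$ to $F_{0,2}(w_1,w_2)$, for some trace function $f$.

\subsection{Expansion of a Laplace transform in graphs}

\begin{proposition}\label{prop:graphs}
Let $F$ be a family on $\cE$ and $F'$ a family on $M_d$. Let $w^{(1)}$ be the first component of $w$, and fix a sign. Suppose that for every $k\ge1$
\begin{equation}\label{eq:transform}
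[F'](z)=I_w\bigl(\pm\hbar^{-1}\Tr zw^{(1)}+[F](w)\bigr),
\end{equation}
where $z\in M_k\otimes M_d$ and $w\in M_k\otimes\cE$. Let $w(z)$ be the critical point for $k=1$, and put $w_j=w(z_j)$. Then $\nabla F'_{0,1}(z)=\pm w^{(1)}(z)$, and
\begin{align*}
F'_{0,2}(z_1,z_2)&\equiv F_{0,2}(w_1,w_2)-\log\det\partial^2F_{0,1}(w_1,w_2),\\
F'_{g,n}(z_1,\dots,z_n)&\equiv\cT_{g,n}(F;w_1,\dots,w_n)\qquad(2g-2+n>0).
\end{align*}
These relations remain true after trivial modifications of $F$ and $F'$.
\end{proposition}

\begin{proof}
The first assertion is the derivative of the $\hbar^{-1}$ term of \eqref{eq:transform}.

For the others, take $z=z_1\oplus\dots\oplus z_k$. By the linear term of \eqref{eq:taylor}, the critical point is $w_1\oplus\dots\oplus w_k$. By the quadratic term, $H$ pairs the block $x_{\alpha\alpha'}$ with $x_{\alpha'\alpha}$ through the form $-\partial^2F_{0,1}(w_\alpha,w_{\alpha'})$. So these two blocks have covariance $\hbar\,\Pi(w_\alpha,w_{\alpha'})$, and all other covariances vanish. Up to a constant, the $\hbar^0$ term of \eqref{eq:I} is
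\begin{equation}\label{eq:order0}
\frac12\sum_{\alpha,\alpha'}\Bigl(F_{0,2}(w_\alpha,w_{\alpha'})-\log\det\partial^2F_{0,1}(w_\alpha,w_{\alpha'})\Bigr).
\end{equation}
The summand is symmetric, since exchanging the two points transposes the bilinear form.

Now apply \eqref{eq:taylor} in every argument of every $F_{g,n}$. The terms of $V$ are exactly the vertices of stable ribbon graphs, with a block index attached to every corner and to every empty cycle. A vertex carries the factor $\hbar^{2g_v-2+n_v}/n_v!$, and a cycle of length $l\ge1$ carries the factor $1/l$. The terms of $F_{0,1}$ of degree at most two in $x$ do not occur in $V$, which is the stability condition.

A Wick contraction is a pairing $\iota$ of the half-edges. Let $\alpha(h)$ be the index of the corner preceding $h$, so that $h$ carries the block $(\alpha(h),\alpha(\sigma h))$. The contraction can be non-zero only if $\alpha(\iota h)=\alpha(\sigma h)$ for all $h$. This says that $\alpha$ is constant on faces. Each edge contributes a factor $\hbar$, so by \eqref{eq:euler} a graph of type $(g,n)$ has order $\hbar^{2g-2+n}$.

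The factors $1/n_v!$ and $1/l$, and the factorials from the exponential, divide by the number of relabellings of cycles, half-edges and vertices. Hence each isomorphism class is weighted by the inverse of its number of automorphisms. Labelling the $n$ faces produces a further factor $1/n!$. The terms of positive order in $\hbar$ in \eqref{eq:I} are therefore
\begin{equation}\label{eq:higher}
\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{\alpha_1,\dots,\alpha_n}\cT_{g,n}(F;w_{\alpha_1},\dots,w_{\alpha_n}).
\end{equation}
Trace functions are additive on direct sums. So the left side of \eqref{eq:transform} has the same form, with $F'_{g,n}(z_{\alpha_1},\dots,z_{\alpha_n})$ in place of $\cT_{g,n}$.

It remains to separate the types with the same value of $2g-2+n$. Fix $(g,n)$, and let $z$ consist of $k_j$ copies of $z_j$ for $j=1,\dots,n$. Take the coefficient of $\hbar^{2g-2+n}$ in \eqref{eq:transform}, and apply $D_{z_1}\cdots D_{z_n}$. This removes the additive constant, which may depend on the $k_j$. Both sides are now polynomials in $k_1,\dots,k_n$, and they agree on all positive integers. A term with $n'$ faces is homogeneous of degree $n'$ in these variables. Comparing the coefficients of $k_1\cdots k_n$ in \eqref{eq:order0} or \eqref{eq:higher} gives the assertion.

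A trivial modification changes neither the critical point nor the propagator. It changes $F_{0,2}$ or $F'_{0,2}$ by a function $\equiv0$. Since $\partial^l\one=0$ for $l\ge1$, a new term in an amplitude can be non-zero only if $\one$ sits on an empty cycle. This cycle is a face, and the term does not depend on the variable of that face. Hence the term is $\equiv0$.
\end{proof}

In our applications the forms $\partial^2F_{0,1}(w_i,w_j)$ are non-degenerate at $t=0$ for all invertible $z_i,z_j$. The coefficients of the powers of $t$ in the differentiated identities are then regular functions of invertible matrices. So the identities extend from a neighbourhood of the identity matrix to all invertible arguments.

\subsection{The moment--cumulant relation as a Laplace transform}
Let $\tilde\cC$ be the trivial modification of $\cC$ given by $f=-\log\det$. On $d\times d$ matrices,
$$[\tilde\cC](y)=[\cC](y)-d\log\det y.$$

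\begin{proposition}\label{prop:laplace}
For matrices of every size $kd$,
\begin{align}
[\cL](z)&=I_y\bigl(-\hbar^{-1}\Tr zy+[\tilde\cC](y)\bigr),\label{eq:laplace}\\
[\tilde\cC](y)&=I_z\bigl(\hbar^{-1}\Tr zy+[\cL](z)\bigr).\label{eq:laplaceinv}
\end{align}
\end{proposition}

\begin{proof}
Replacing $b_i$ by $1\otimes b_i$, we may assume $k=1$. Put
$$L(z)=[\cL](z)+\hbar^{-1}\log\det z,\qquad C(y)=[\cC](y)-\hbar^{-1}\log\det y.$$
Both series vanish at $t=0$. The exponential formula gives
\begin{align*}
e^{L(z)}&=\sum_{m\ge0}\frac1{m!}\sum_{i(1),\dots,i(m)}\ \sum_{\gamma\in S_m}\hat\ff(\gamma)\Tr_\gamma(z^{-1}b_{i(1)},\dots,z^{-1}b_{i(m)}),\\
e^{C(Wz^{-1})}&=\sum_{m\ge0}\frac1{m!}\sum_{i(1),\dots,i(m)}\ \sum_{\pi\in S_m}\hat\kk(\pi)\Tr_\pi(z^{-1}b_{i(1)}W,\dots,z^{-1}b_{i(m)}W).
\end{align*}
By \eqref{eq:wishart} and \eqref{eq:mc} we have $e^{L(z)}=\EE\,e^{C(Wz^{-1})}$, where the Wishart moments are read as polynomials in $\hbar$.

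The complement of a neighbourhood of $W=1$ contributes an exponentially small amount to each Wishart moment. Hence Lemma \ref{lem:rules}(3) yields
$$L(z)=I_W\bigl(\hbar^{-1}(\log\det W-\Tr W)-d\log\det W+C(Wz^{-1})\bigr).$$
Substitute $W=yz$. The Jacobian $(\det z)^d$ cancels the factor $(\det z)^{-d}$ coming from $(\det W)^{-d}$, and the term $\hbar^{-1}\log\det z$ appears on both sides. This proves \eqref{eq:laplace}.

The function $\Tr z-\log\det z$ has a non-degenerate critical point at $z=1$. So Lemma \ref{lem:rules}(4) applies and gives \eqref{eq:laplaceinv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Apply Proposition \ref{prop:graphs} to \eqref{eq:laplace}. The critical point satisfies $K(y)=z$, and the first assertion of that proposition gives $y=G(z)$. Since $\tilde\cC$ is a trivial modification of $\cC$, we obtain \eqref{eq:R}.

The relation $K(G(z))=z$ also holds for matrices of size $2d$. Differentiate it at $z_1\oplus z_2$ in the direction $E_{12}\otimes x$. The derivative of $G$ is $-E_{12}\otimes\Delta(z_1,z_2)[x]$, so
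$$-\partial^2\cC_{0,1}(y_1,y_2)\bigl[\Delta(z_1,z_2)[x],x'\bigr]=\Tr(xx').$$
This identifies the propagator. It also turns the second order assertion of Proposition \ref{prop:graphs} into \eqref{eq:R2}.

Applying Proposition \ref{prop:graphs} to \eqref{eq:laplaceinv} gives \eqref{eq:Rinv}. By the chain rule, $\equiv$ has the same meaning in the variables $y_j$ as in the $z_j$. The propagator is read off from $\partial^2\cL_{0,1}(z_1,z_2)[x,x']=\Tr(\Delta(z_1,z_2)[x]\,x')$.
\end{proof}

\section{Subordination formulas}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
On matrices of size $kd$, the vanishing of mixed cumulants gives
$$[\tilde\cC](y)=\sum_r[\tilde\cC^r](y)-(p-1)(\hbar^{-1}-kd)\log\det y.$$
Insert this into \eqref{eq:laplace}, and express each $[\tilde\cC^r](y)$ by \eqref{eq:laplaceinv} as an integral over a matrix $\omega_r$. By Lemma \ref{lem:rules}(2),
$$[\cL](z)=I_{(y,\omega_1,\dots,\omega_p)}\bigl(-\hbar^{-1}\Tr zy+[F](w)+(p-1)kd\log\det y\bigr).$$
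The last term is a trivial modification of $F$, and the equations for the critical point are \eqref{eq:sub1}. Proposition \ref{prop:graphs} now gives \eqref{eq:subgn}.

For \eqref{eq:sub2} we compute the Hessian. Let $\Delta_0[x]=yxy'$, so that $\Delta^r(\omega_r,\omega_r')=\Delta_0(1+\eta_r)$. With respect to the trace pairing, $\partial^2F_{0,1}(w,w')$ is the operator
$$(x_0,x_1,\dots,x_p)\mapsto\Bigl((p-1)\Delta_0^{-1}[x_0]+\sum_rx_r,\ \bigl(x_0+\Delta_0(1+\eta_r)[x_r]\bigr)_r\Bigr).$$
With $\mathbf e=(1,\dots,1)^T$, it factors as
\begin{equation}\label{eq:hessian}
\begin{pmatrix}1&0\\0&\diag(\Delta_0)\end{pmatrix}
\begin{pmatrix}p-1&\mathbf e^T\\ \mathbf e&\diag(1+\eta_r)\end{pmatrix}
\begin{pmatrix}\Delta_0^{-1}&0\\0&1\end{pmatrix}.
\end{equation}
Put $J=\mathbf e\mathbf e^T$. Then $(J-1)^{-1}=\frac J{p-1}-1$ and $\cN=(J-1)\diag(\eta_r)$. The Schur complement of the corner $p-1$ in the middle factor is therefore
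\begin{equation}\label{eq:schur}
\diag(1+\eta_r)-\frac J{p-1}=-(J-1)^{-1}(1-\cN).
\end{equation}
So the determinant of the Hessian is a non-zero constant times $(\det\Delta_0)^{p-1}\det(1-\cN)$. At $t=0$ we have $\cN=0$, so the Hessian is non-degenerate. Finally, $\log\det\Delta_0=d\log\det y+d\log\det y'\equiv0$, and \eqref{eq:sub2} follows.
\end{proof}

\section{Random matrices}\label{sec:RMT}

We prove Theorem \ref{thm:RMT} in three steps. We show that the graph sums are regular on $\HH^n$, we prove the expansion near infinity, and we propagate it by a two-constants inequality. Constants in this section do not depend on $N$ or $A$.

\subsection{Regularity of the graph sums}
On single words, $\ff_0^A$ is the free product of the traces of the classes. We may thus regard the $X_r$ as self-adjoint elements of a $C^*$-algebra which are free over $M_d$.

We use the subordination theorem of \cite{BMS}, applied to $X_r$ and $X-X_r$. It provides a holomorphic function $\omega_r$ on $\{\Im z>0\}$ with
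$$\Im\omega_r(z)\ge\Im z\qquad\text{and}\qquad G^r(\omega_r(z))=G(z).$$
We extend it to $\HH$ by $\omega_r(z^*)=\omega_r(z)^*$.

\begin{lemma}\label{lem:regular}
The functions $G^A_{g,n}$ are holomorphic and locally bounded on $\HH^n$. If $R$ is large and each $z_j$ is close to $\pm iR$, they equal the sums of the formal series $G_{g,n}$ of $\ff^A$.
\end{lemma}

\begin{proof}
Let $z$ be close to $\pm iR$, with $R$ large. The series $G(z)$ and $K^r(G(z))$, formed with $tX$, converge for $|t|<2$. At $t=1$ we have $K^r(G(z))=\omega_r(z)$. Indeed, $\|\omega_r(z)^{-1}\|\le\|(\Im z)^{-1}\|$, and $G^r(\omega)$ is injective where $\|\omega^{-1}\|$ is small. Hence \eqref{eq:sub1} holds for such $z$, and by continuation on all of $\HH$.

In this region the maps $\eta_r$ are small. By \eqref{eq:hessian} and \eqref{eq:schur}, the right sides of \eqref{eq:sub2} and \eqref{eq:subgn} are holomorphic for $|t|<2$. They equal the sums of their Taylor series at $t=1$, so Theorem \ref{thm:sub} gives the second assertion.

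Now let $z$ range over a compact subset of $\HH$. The resolvents $(\omega_r-X_r)^{-1}$ are bounded by $\|(\Im z)^{-1}\|$. The identity
$$-\Im y=E\bigl[(z-X)^{-1}(\Im z)(z^*-X)^{-1}\bigr]$$
shows that $y^{-1}$ is bounded. By \eqref{eq:vertices}, all vertex weights are bounded. In view of \eqref{eq:hessian} and \eqref{eq:schur}, it remains to bound $(1-\cN)^{-1}$.

Put $\rho_r(z)=y^{-1}(\omega_r-X_r)^{-1}-1$. Then $E[\rho_r(z)]=0$ and
$$\eta_r[x]=E\bigl[\rho_r(z)\,x\,\rho_r(z'^*)^*\bigr].$$
Taking imaginary parts in $y=G^r(\omega_r)$ gives
$$\Im y^{-1}=\Im\omega_r+E\bigl[\rho_r(z)(\Im\omega_r)\rho_r(z)^*\bigr].$$
Together with \eqref{eq:sub1}, this yields
\begin{equation}\label{eq:ward}
\Im\omega_r=\Im z+\sum_{q\ne r}E\bigl[\rho_q(z)(\Im\omega_q)\rho_q(z)^*\bigr].
\end{equation}
All the $\Im\omega_r$ have the sign of $\Im z$, and their sum is bounded by \eqref{eq:sub1}. So $|\Im\omega_r|$ is bounded above, and bounded below by a positive constant.

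Let $\hat\rho_q=\rho_q(z)\oplus\rho_q(z'^*)$, and define a completely positive map on $M_{2d}^{\,p}$ by
$$(\hat\cN x)_r=\sum_{q\ne r}E[\hat\rho_qx_q\hat\rho_q^*].$$
Its restriction to the upper right corners is $\cN$. Let $\hat m_r=|\Im\omega_r(z)|\oplus|\Im\omega_r(z'^*)|$. By \eqref{eq:ward}, $\hat\cN\hat m\le(1-c)\hat m$ for some constant $c>0$. Therefore $\|\hat\cN^k\|=\|\hat\cN^k(1)\|\le C(1-c)^k$. So $(1-\cN)^{-1}$ and $\log\det(1-\cN)$ are given by locally uniformly convergent series. Cauchy's estimates then bound the derivatives.
\end{proof}

\subsection{The expansion near infinity}
Let $\wg$ be the convolution inverse of $\pi\mapsto\hbar^{|\pi|}$ on $S_m$. It is rational in $\hbar$ and holomorphic for $|\hbar|<1/m$. Its value at $\hbar=1/N$ is $N^m$ times the Weingarten function.

We use two facts from Collins and Matsumoto \cite[Section 2 and Theorem 3.2]{CM}. The non-zero Taylor coefficients of $\wg(\pi)$ all have the same sign. Moreover, for integers $M>\sqrt6\,m^{7/4}$,
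$$\bigl|\wg(\pi)\bigr|_{\hbar=1/M}\le\frac{4^mM^{-|\pi|}}{1-6m^{7/2}M^{-2}},$$
where we have bounded a product of Catalan numbers by $4^m$.

The next proof treats a moment as a rational function of $1/N$, an idea which is also central to the polynomial method used in \cite{CN}.

\begin{lemma}\label{lem:words}
There is a constant $C\ge1$, depending only on $p$, such that for words $u_1,\dots,u_n$ of total length $m$
$$|\ff^A_g(u_1;\dots;u_n)|\le C_{n,g}\,C^mm^{4g+4n}$$
and, for all $N$,
\begin{multline*}
\Bigl|k_n(\Tr\tilde A_{u_1},\dots,\Tr\tilde A_{u_n})-\sum_{g<h}N^{2-2g-n}\ff_g^A(u_1;\dots;u_n)\Bigr|\\
\le C_{n,h}\,C^mm^{4h+4n}N^{2-2h-n}.
\end{multline*}
\end{lemma}

\begin{proof}
Write the words along the cycles of some $\gamma\in S_m$, and regard the numbers $\tr A_u$ as fixed. Within one class we have $\hat\ff(\pi)=\hbar^{-\#\pi}\tr_\pi(A)$, and $\hat\kk$ is the convolution of $\hat\ff$ with $\wg$. For several classes, $\hat\kk(\pi)$ vanishes unless $\pi$ preserves the classes, and then it factors over them. So by \eqref{eq:mc}, $\hat\ff(\gamma)$ is a rational function of $\hbar$. The function $\hbar^n\hat\ff(\gamma)$ is holomorphic for $|\hbar|<1/m$.

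For $N\ge m$, the value of $\hat\ff(\gamma)$ at $\hbar=1/N$ is $\EE\Tr_\gamma(\tilde A)$. This is the Weingarten computation of \cite[Section 4.2]{CMSS}, applied to each of the independent classes.

Put $M=4m^2$ and $x=1/M$. On the circle $|\hbar|=x$, the facts quoted above give $|\wg(\pi)|\le2\cdot4^{m'}x^{|\pi|}$ for $\pi\in S_{m'}$ and $m'\le m$. Hence, on this circle,
$$x^m|\hat\ff(\gamma)|\le2^p4^m\sum_{\pi_1\pi_2\pi_3=\gamma}x^{|\pi_1|+|\pi_2|+|\pi_3|}.$$
Apply \eqref{eq:wishart} with all $B_k=1$ to a Wishart matrix with $N=d=M$. This gives
$$\sum_{\pi_1\pi_2=\pi}x^{|\pi_1|+|\pi_2|}=x^{|\pi|}\,\EE\tr_\pi(W)\le x^{|\pi|}\,\EE\|W\|^m\le C_0^m\,x^{|\pi|}.$$
The last step is the standard Gaussian norm bound for $m\le M$, and $C_0$ is absolute. We use this inequality twice and note that $|\gamma|=m-n$. By the maximum principle, $|\hbar^n\hat\ff(\gamma)|\le C^m$ for $|\hbar|\le x$.

A cumulant is a universal polynomial in the moments of subfamilies. Therefore
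$$c(\hbar)=\sum_g\hbar^{2g-2+2n}\ff_g^A(u_1;\dots;u_n)$$
is holomorphic and bounded by $C_nC^m$ on the same disc. For $N\ge8m^2$, the value $c(1/N)$ is $N^{-n}$ times the cumulant in the statement. Cauchy's estimates give the first inequality, and also the second for $N\ge8m^2$.

If $N<8m^2$, the normalized cumulant is bounded by $C_n$. The term of genus $g<h$ in $c(1/N)$ is at most
$$C_nC^m(8m^2/N)^{2g-2+2n}\le C_nC^m(8m^2/N)^{2h-2+2n}.$$
So the second inequality holds in this case too.
\end{proof}

Call a set of invertible matrices $z\in M_d$ \emph{admissible} if $z^{-1}$ is bounded on it and there is one invertible matrix $T$ such that
$$\|Tz^{-1}b_iT^{-1}\|\le\frac1{2Cs}\qquad\text{for all $i$ and all $z$ in the set}.$$
Expand the resolvents in Neumann series and sum the bounds of Lemma \ref{lem:words} over all words. This gives the following statement.

\begin{itemize}
\item[$(*)$] If the $z_j$ range over admissible sets, the formal series $G_{g,n}$ of $\ff^A$ converge uniformly and are bounded. The expansion \eqref{eq:expansion} holds uniformly, with their sums as coefficients.
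\end{itemize}
It matters here that $C$, and hence admissibility, does not depend on $h$.

\subsection{Continuation to the whole domain}
Let $\Omega$ be a connected open subset of a complex vector space, $B\subset\Omega$ a closed ball, and $\cK\subset\Omega$ a compact set. Then there are a compact set $\cK'\subset\Omega$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:twoconstants}
\sup_\cK|f|\le\bigl(\sup_B|f|\bigr)^{\vartheta}\bigl(\sup_{\cK'}|f|\bigr)^{1-\vartheta}
\end{equation}
for all holomorphic $f$ on $\Omega$. This is the two-constants inequality, obtained from Hadamard's three circles theorem along chains of balls.

\begin{proof}[Proof of Theorem \ref{thm:RMT}]
1) Regularity was shown in Lemma \ref{lem:regular}. Let $\Omega$ be a component of $\HH^n$, and let $e_h$ be the error term in \eqref{eq:expansion}. It is holomorphic on $\Omega$. On compact sets it is $O(N^n)$, because each trace is $O(N)$.

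Choose a ball $B\subset\Omega$ on which each $z_j$ is close to $\pm iR$, with $R$ large. By $(*)$ and Lemma \ref{lem:regular}, $e_h=O(N^{2-2h-n})$ on $B$, for every $h$. Then \eqref{eq:twoconstants} gives
$$\sup_\cK|e_{h'}|=O\bigl(N^{\,n-\vartheta(2h'+2n-2)}\bigr)\qquad\text{for every }h'.$$
Given $h$, choose $h'>h$ so large that this exponent is at most $2-2h-n$. By Lemma \ref{lem:regular}, the terms with $h\le g<h'$ are $O(N^{2-2h-n})$ on $\cK$. This proves \eqref{eq:expansion}.

2) Let $\Omega$ be a component of $(\CC\setminus\mathbb R)^n$, which fixes the signs of the $\Im\lambda_j$. Allow $\epsilon$ to be complex. For $\Re\epsilon>0$ we have $z(\lambda_j,\epsilon)\in\HH$. So
$$f(\lambda,\epsilon)=G^A_{g,n}\bigl(z(\lambda_1,\epsilon),\dots,z(\lambda_n,\epsilon)\bigr)[E_{11},\dots,E_{11}]$$
is holomorphic and locally bounded on $\Omega\times\{\Re\epsilon>0\}$.

As $\lambda_j\to\infty$ and $\epsilon\to0$, the matrix $z(\lambda_j,\epsilon)^{-1}$ tends to $\beta$, and
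$$\beta X=\begin{pmatrix}0&0&0\\ v'&Q&0\\ v^*&0&Q^*\end{pmatrix}.$$
This matrix is strictly triangular after reordering the basis. A diagonal conjugation therefore makes all the $\beta b_i$ as small as we wish. So there are a ball $B\subset\Omega$ and $\epsilon_0>0$ such that the matrices $z(\lambda_j,\epsilon)$ with $\lambda\in B$ and $|\epsilon|\le\epsilon_0$ form an admissible set. Let $\tilde f(\lambda,\epsilon)$ be the sum of the series provided by $(*)$ on this set. It is holomorphic and bounded.

Where both are defined, $f=\tilde f$. To see this, replace $A$ by $A\otimes1_k$, which does not change $\ff^A$, and let $k\to\infty$. By part 1) and $(*)$, the two functions are the same coefficient of the same asymptotic expansion.

Fix a compact set $\cK\subset\Omega$, and let $\cK'$ and $\vartheta$ be as in \eqref{eq:twoconstants}. For $0<\delta<\epsilon_0/2$ write
$$f(\lambda,\epsilon)=\sum_{k\ge0}f_k(\lambda)(\epsilon-\delta)^k.$$
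Cauchy's estimates give $|f_k|\le C_\delta(2/\delta)^k$ on $\cK'$, and $|f_k|\le C'(2/\epsilon_0)^k$ on $B$. Choose $\delta$ so small that
$$(\delta/2)^{1-\vartheta}(\epsilon_0/2)^{\vartheta}\ge2\delta.$$
Then \eqref{eq:twoconstants} gives $|f_k|\le C''(2\delta)^{-k}$ on $\cK$. The series converges uniformly for $\lambda\in\cK$ and $|\epsilon-\delta|\le3\delta/2$, and this disc contains $\epsilon=0$.

So the limit $G^{A,P}_{g,n}$ exists locally uniformly on $\Omega$. It is holomorphic and locally bounded, and it equals $\tilde f(\lambda,0)$ on $B$. At $\epsilon=0$, the traces in \eqref{eq:expansion} with $c_j=E_{11}$ are $\Tr(\lambda_j-P(\tilde A))^{-1}$. Hence $(*)$ gives the claimed expansion on $B$, for every $h$. These traces are bounded by $N/|\Im\lambda_j|$, so the argument of part 1) extends the expansion to every compact subset of $\Omega$.
\end{proof}

\end{document}
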